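\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FI}{\textnormal{FI}}
\newcommand{\FIs}{\FI^{\#}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Np}{\mathbb{N}_{>0}}
\newcommand{\SL}{\mathcal{SL}_{m,d}}
\newcommand{\ML}{\mathcal{ML}_{\iota}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ho}{\textnormal{Ho}(\mathbf{Top}_*)}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\tfib}{\operatorname{tfib}}
\newcommand{\hofib}{\operatorname{hofib}}
\newcommand{\holim}{\operatorname*{holim}}
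\newcommand{\im}{\operatorname{im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{A short proof of representation stability for string links and manifold links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buryak proved that the degree $n$ rational cohomology of the spaces of $m$-dimensional string links and manifold links in $\R^d$ is an $\FIs$-module finitely generated in arity at most $n\frac{d-2}{d-m-2}$. We give a short proof which treats both families at once, includes the improved bound $\frac{2n}{d-2m-1}$ for $d\geq 2m+2$, and works with integer coefficients. Following Gu\`es, we apply multiple disjunction directly to the cube of sublinks. His dimension restriction disappears because inserting a standard component forces the total fibers of this cube to be connected. No spaces of immersions, operads or graph complexes are needed.
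\end{abstract}
\maketitle

\section{Introduction}
The Betti numbers of ordered configuration spaces usually grow with the number of points. Nevertheless, under mild hypotheses on the manifold, every cohomology class of a given degree is a sum of classes that each depend on a bounded number of the points. This is the form that representation stability takes in the language of $\FI$-modules \cite{Church,CEF}. Buryak \cite{Buryak} established the same phenomenon for two families in which the points are replaced by $m$-manifolds:
\begin{itemize}
\item String links. Here $\SL(S)$ is the component of the standard embedding in the space of embeddings $\R^m\times S\hookrightarrow\R^d$ that are standard outside a compact set. The standard embedding consists of parallel planes.
\item Manifold links. Given a non-empty closed smooth $m$-manifold $M$ and an embedding $\iota\colon M\hookrightarrow\R^{d-2}$, the space $\ML(S)$ is the component of $\Emb(M\times S,\R^d)$ containing copies of $\iota$ placed in disjoint balls.
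\end{itemize}
In this paper we give a simpler proof of his theorems.

The proof has three steps, and they are the same for both families. Forgetting components of a link defines a cube of spaces. First, since a forgotten component can be put back in standard position, the total fibers of this cube are connected, and its total cohomology is the module of generators that we want to bound. Second, the multiple disjunction theorem of Goodwillie and Klein \cite{GK} applies to the total fibers. If the total fiber for $r$ components has $\pi_n\neq0$, the two steps give $n\geq1$ and
\[
r(d-m-2)\leq n+d-3\leq n(d-2).
\]
Third, an elementary induction shows that a linear bound of this kind passes from total fibers to total cohomology. We obtain the following statements, where $\K$ denotes $\mathbb{Z}$ or any field. For $\K=\mathbb{Q}$ they are the main results of \cite{Buryak}.

\begin{theorem}\label{thm:ml}
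For $d\geq3$ and any embedding $\iota\colon M\hookrightarrow\R^{d-2}$ of a closed $m$-manifold, $H^*(\ML;\K)$ is a graded $\FIs$-module of finite type and of slope $\leq\frac{d-2}{d-m-2}$. When $d\geq2m+2$, it has slope $\leq\frac{2}{d-2m-1}$.
\end{theorem}

\begin{theorem}\label{thm:sl}
For $m\geq1$ and $d\geq m+3$, the same conclusions hold for $H^*(\SL;\K)$.
\end{theorem}

Buryak's bounds for homotopy groups also follow, without rationalisation (Corollary~\ref{cor:homotopy}).

\subsection{Existing literature}
The proof in \cite{Buryak} passes to embeddings modulo immersions and uses the operadic description and hairy graph models of these spaces \cite{FTW}. It returns to embeddings through a loop space structure for string links, and through a covering of the space of immersions and an analysis of its monodromy for manifold links. We use none of these. Our only deep input is multiple disjunction, on which \cite{Buryak} also depends through the convergence of embedding calculus.

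The closest argument to ours is due to Gu\`es \cite{Gues}, and the plan of deducing representation stability from multiple disjunction is his. Extending work of Palmer \cite{Palmer}, he bounds the generation arity for spaces of ordered submanifolds of handle dimension $m$ when $d\geq2m+2$. The restriction arises because the disjunction estimate for two components is $d-2m-1$, and his argument needs it to be positive. What we add is the observation that, for the components of the standard links, the total fibers are connected even when that estimate says nothing. This gives every codimension $\geq3$ and produces the slope $\frac{d-2}{d-m-2}$.

The auxiliary statements have the following sources. The splitting in Lemma~\ref{lem:split} is the familiar splitting of link groups into Brunnian parts \cite{Haefliger}, and a version of its cohomological half appears in \cite[Section 2]{Gues}. Proposition~\ref{prop:cube} is a cohomological special case of Goodwillie's dual Blakers--Massey theorem \cite[Theorem 2.6]{Goodwillie}, which Gu\`es quotes; we prove this case directly. For simply connected spaces, a different passage between stability of homotopy and of cohomology was found by Kupers and Miller \cite{KM}. The finiteness statement for a fixed number of components is known \cite[Section 4]{BKK}, and we prove it by the handle induction of \cite[Section 2]{GW}. The structure maps are those of \cite{Buryak}, which we construct all at once using his observation that the relevant framed configuration spaces are simply connected.

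\subsection{Structure of the paper}
Section~\ref{sec:functors} contains the definitions and two general facts about cubes. In Section~\ref{sec:embeddings} we recall multiple disjunction and deduce finiteness. In Section~\ref{sec:links} we construct the structure maps and prove the theorems.

\section{Functor categories}\label{sec:functors}
Cohomology is taken with coefficients in $\K$. Equivalence means weak homotopy equivalence, contractible means weakly contractible, and connected means path-connected.

\subsection{\texorpdfstring{$\FIs$}{FI-sharp}-modules}
The category $\FIs$ has the finite subsets of $\Np$ as objects and the partially defined injections as morphisms. An $\FIs$-module is a functor from $\FIs$ to $\K$-modules. For $s\in S$ we write $\phi_s\colon S\to S\setminus s$ for the morphism forgetting $s$, and $\psi_s\colon S\setminus s\to S$ for the inclusion. We use the same letters for their images under a functor. They satisfy
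\begin{equation}\label{eq:relations}
\phi_t\psi_t=\id,\qquad \phi_s\psi_t=\psi_t\phi_s\quad(s\neq t).
\end{equation}

\begin{definition}
An $\FIs$-module $V$ is generated in arity $\leq b$ if $V(S)=\sum_{s\in S}\psi_sV(S\setminus s)$ whenever $|S|>b$. It is finitely generated if this holds for some $b$ and each $V(S)$ is a finitely generated $\K$-module. A graded $\FIs$-module $V^*$ is of finite type if each $V^n$ is finitely generated, and has slope $\leq\kappa$ if each $V^n$ is generated in arity $\leq\kappa n$.
\end{definition}

A homotopy $\FIs$-space is a functor $X\colon\FIs\to\Ho$. Inverting partial injections identifies $\FIs$ with its opposite, so $H^n(X)$ is an $\FIs$-module in which the inclusion $S\setminus s\subset S$ acts by $\phi_s^*$.

\subsection{Cubes}
Let $S$ be a finite set. An $S$-cube $X$ is a contravariant functor from the poset of subsets of $S$ to pointed spaces. For disjoint $T,A\subset S$, the face $X_{T,A}$ is the $T$-cube $R\mapsto X(R\cup A)$. We abbreviate $X_{T,\emptyset}$ to $X_T$.

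\begin{definition}
The total fiber of $X$ is
\[
\tfib X=\hofib\Bigl(X(S)\to\holim_{R\subsetneq S}X(R)\Bigr).
\]
The total cohomology $\HH^*(X)$ is the cohomology of the total complex of the cube of singular cochains $R\mapsto C^*(X(R))$, with $C^n(X(R))$ placed in degree $n-|S\setminus R|$.
\end{definition}

For $S=\emptyset$ these are the space $X(\emptyset)$ and its cohomology. In general they are obtained by taking homotopy fibers, respectively mapping cones, in one direction at a time (see \cite[Section 1]{Goodwillie}). Thus for $t\notin T\cup A$ we have a homotopy fiber sequence and a long exact sequence
\begin{gather}
\tfib X_{T\cup t,A}\to\tfib X_{T,A\cup t}\to\tfib X_{T,A},\label{eq:fib}\\
\dots\to\HH^n(X_{T,A})\to\HH^n(X_{T,A\cup t})\to\HH^n(X_{T\cup t,A})\to\HH^{n+1}(X_{T,A})\to\cdots.\label{eq:les}
\end{gather}

\begin{lemma}\label{lem:split}
Let $X$ be an $S$-cube of connected spaces whose vertices are the values of a homotopy $\FIs$-space and whose edges represent the maps $\phi_s$. Then $\tfib X$ is connected, and the canonical maps give isomorphisms
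\[
\pi_n\tfib X\cong\bigcap_{s\in S}\ker\bigl(\phi_s\colon\pi_nX(S)\to\pi_nX(S\setminus s)\bigr),
\qquad
\HH^n(X)\cong H^n(X(S))\Big/\sum_{s\in S}\im\phi_s^*,
\]
for $n\geq1$ and for all $n$ respectively.
\end{lemma}
\begin{proof}
We prove this for all faces $X_{T,A}$, with $X(T\cup A)$ in place of $X(S)$ and with $s$ running over $T$. We use induction on $|T|$, the case $T=\emptyset$ being trivial.

Suppose that the statement holds for $X_{T,A}$ and $X_{T,A\cup t}$. By \eqref{eq:relations}, the map $\psi_t$ preserves the intersection of the kernels of the $\phi_s$, $s\in T$. It therefore gives a right inverse to the second map of \eqref{eq:fib} on $\pi_n$ for every $n\geq1$. In particular that map is onto on $\pi_1$. Its source is connected, so its fiber is connected, and the homotopy groups of the fiber are the kernels of $\phi_t$.

Likewise $\psi_t^*$ preserves the sum of the images of the $\phi_s^*$, $s\in T$, and gives a left inverse to $\HH^n(X_{T,A})\to\HH^n(X_{T,A\cup t})$ for every $n$. By \eqref{eq:les}, the cokernel of this map is $\HH^n(X_{T\cup t,A})$.
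\end{proof}

\begin{proposition}\label{prop:cube}
Let $\lambda>0$ be a real number. Let $X$ be an $S$-cube such that $X(\emptyset)$ is contractible and $\pi_n\tfib X_T$ is trivial for all $T\subset S$ and $0\leq n<\lambda|T|$. Then $\HH^n(X)=0$ for $n<\lambda|S|$.
\end{proposition}
\begin{proof}
Induction on $|A|$ in \eqref{eq:fib} gives two preliminary facts.
\begin{enumerate}
\item[(a)] Under the hypothesis, $\pi_n\tfib X_{T,A}$ is trivial for every face and every $n<\lambda|T|$.
\item[(b)] If $\tfib X_T$ is contractible for all $T\subset R$, then so is the total fiber of every face of $X_R$. In particular $X(R)=\tfib X_{\emptyset,R}$ is contractible.
\end{enumerate}
We argue by induction on $|S|$, the case $S=\emptyset$ being trivial. For fixed $S\neq\emptyset$ we use a second induction, on the number of $T\subset S$ for which $\tfib X_T$ is not contractible. If there are none, all vertices are contractible by (b), and $\HH^*(X)=0$.

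Otherwise choose a minimal such subset $U$. It is non-empty. Put $B=X(U)$. By (b), $X(R)$ is contractible for $R\subsetneq U$, so $\tfib X_U\to B$ is an equivalence. Hence $\pi_pB$ is trivial for $p<\lambda|U|$.

\emph{Removing one total fiber.} Let $Z$ be the $S$-cube with $Z(R)=B$ for $R\supset U$ and $Z(R)=*$ otherwise, with identity maps between the copies of $B$. The maps $X(R)\to X(U)$ define a map of cubes $X\to Z$. Let $X'$ be its vertexwise homotopy fiber, so that
\[
\tfib X'_T\simeq\hofib(\tfib X_T\to\tfib Z_T).
\]
For $T=U$ this is contractible. For $T\neq U$ it is equivalent to $\tfib X_T$, because $\tfib Z_T$ is contractible: either all vertices of $Z_T$ are points, or $T\supsetneq U$ and all its edges in a direction $t\in T\setminus U$ are identities. So the second induction applies to $X'$.

The face $Y=X'_{S\setminus U,U}$ also satisfies the hypothesis, by (a) for $X'$ and because $Y(\emptyset)=\hofib(\id_B)$ is contractible. So the first induction applies to $Y$. We conclude that
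\begin{equation}\label{eq:induction}
\HH^n(X')=0\ \text{ for } n<\lambda|S|,\qquad \HH^q(Y)=0\ \text{ for } q<\lambda|S\setminus U|.
\end{equation}

\emph{Comparing $X$ with $X'$.} Using mapping path spaces, replace the maps $X(R)\to B$, $R\supset U$, by fibrations with fibers $X'(R)$, naturally in $R$. After pulling back along a CW approximation, we may assume that $B$ is a CW complex all of whose cells other than the base point have dimension $\geq\lambda|U|$. Now $X'$ is a subcube of $X$, and the two agree at all $R\not\supset U$. Hence the relative total cohomology $\HH^*(X,X')$ is that of the $(S\setminus U)$-cube of pairs $R\mapsto(X(R\cup U),Y(R))$.

Filter these pairs by the preimages of the skeleta of $B$, as in the Serre spectral sequence. This gives
\[
E_1^{p,q}\cong\prod_{p\text{-cells of }(B,*)}\HH^q(Y)\ \Longrightarrow\ \HH^{p+q}(X,X').
\]
Indeed, let $E$ be the pullback of our cube of fibrations along the characteristic map $D^p\to B$ of a cell. The projection and the identity define a map of cubes $E\to D^p\times E$ which is a fiberwise equivalence over $D^p$, so the cell contributes $\HH^*(E)$ shifted by $p$. The cube $E$ is equivalent to the cube of fibers over the center of the cell, and pulling back along a path to the base point shows that the latter is equivalent to $Y$.

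By \eqref{eq:induction}, a non-zero term has $p+q\geq\lambda|U|+\lambda|S\setminus U|=\lambda|S|$. So for $n<\lambda|S|$ both ends of the exact sequence $\HH^n(X,X')\to\HH^n(X)\to\HH^n(X')$ vanish.
\end{proof}

\section{Recollection on spaces of embeddings}\label{sec:embeddings}
\subsection{Multiple disjunction}
Let $N$ be a closed $d$-disc and let $m\leq d-3$. We consider compact $m$-dimensional submanifolds $Q\subset N$ that meet $\partial N$ transversely in a part $\partial_0Q$ of their boundary, possibly empty. Let $E(Q)$ be the space of embeddings $Q\to N$ that agree with the inclusion near $\partial_0Q$ and send no other point to $\partial N$. It is pointed at the inclusion.

An $S$-cube $X$ is $c$-cartesian if $X(S)\to\holim_{R\subsetneq S}X(R)$ is $c$-connected. In that case $\pi_n\tfib X$ is trivial for $n<c$.

\begin{theorem}[{Goodwillie--Klein \cite[Theorems B and C]{GK}}]\label{thm:GK}
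For $r\geq2$, the following cubes, indexed by $T\subset\{1,\dots,r\}$, are $\bigl(r(d-m-2)-d+3\bigr)$-cartesian.
\begin{enumerate}
\item The cube $T\mapsto E\bigl(\bigcup_{i\in T}Q_i\bigr)$, where $Q_1,\dots,Q_r$ are pairwise disjoint submanifolds as above.
\item The cube $T\mapsto E\bigl(Q_0\cup\bigcup_{i\in T}H_i\bigr)$, where $Q_0$ is as above and $H_1,\dots,H_r$ are pairwise disjoint $m$-dimensional handles attached to $Q_0$ in the interior of $N$.
\end{enumerate}
\end{theorem}

\subsection{Finiteness}
\begin{lemma}\label{lem:finite}
The groups $\pi_nE(Q)$, $n\geq1$, are polycyclic. The component of the base point in $E(Q)$ has finitely generated integral homology in each degree.
\end{lemma}
\begin{proof}
Build $Q$ from a collar on $\partial_0Q$ by attaching handles in order of index. We use induction on the top index $q$, and for fixed $q$ on the number of $q$-handles. If there are only $0$-handles, say $j\geq0$ of them, then $E(Q)\simeq\Conf(j,\R^d)\times V_m(\R^d)^j$, where $V_m(\R^d)$ is the Stiefel manifold of $m$-frames. This space is simply connected with finitely generated homology, so its homotopy groups are finitely generated by Serre's theorem.

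If $q>0$, let $H_1,\dots,H_r$ be disjoint thickenings of parallel cocores of one $q$-handle. Removing $j\geq1$ of them from $Q$ replaces that handle by $j-1$ handles of index $q-1$, so the inductive hypothesis applies to the result. Fix $n$ and take $r$ large. By Theorem~\ref{thm:GK}(2), $\pi_nE(Q)$ is $\pi_n$ of an iterated homotopy pullback of spaces with polycyclic homotopy groups. It is polycyclic by the Mayer--Vietoris sequence, since polycyclic groups are closed under subgroups, quotients and extensions.

The universal cover of the base component thus has finitely generated homology groups, again by Serre's theorem. A polycyclic group has a classifying space with finite skeleta \cite[Lemma 1.7]{BKK}, so the spectral sequence of the covering gives the second assertion.
\end{proof}

\section{String links and manifold links}\label{sec:links}
We treat the two families together. Write $\R^d=\R^a\times\R^k$, and choose a standard closed disc $D\subset\R^k$ and an $m$-manifold $P\subset\R^a\times D$ as follows.
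\begin{itemize}
\item For string links, $a=m$, the disc $D$ is the origin, and $P=\R^m\times D$.
\item For manifold links, $a=0$, the disc $D$ is the unit disc of $\R^{d-2}$, and $P$ is $\iota(M)$, rescaled to lie in $D$.
\end{itemize}
In both cases $k\geq3$ and $\dim D\leq k-2$. Also $m\leq d-3$, since a non-empty closed submanifold of $\R^{d-2}$ has positive codimension.

Fix embeddings $c_s\colon D\to\R^k$, $s\in\Np$, with pairwise disjoint images, each a rescaling followed by a translation. Put $\iota_s=(\id\times c_s)|_P$. Let $\Lk(S)$ be the component of the base point $(\iota_s)_{s\in S}$ in the space of embeddings $x=(x_s)_{s\in S}\colon P\times S\to\R^d$ that agree with it outside a compact set. Thus $\Lk$ is $\SL$ or $\ML$. Forgetting components makes $R\mapsto\Lk(R)$, $R\subset S$, a strictly commutative $S$-cube, which we denote $\Lk_S$.

Let $N\subset\R^d$ be a round disc containing $\{0\}\times c_s(D)$ in its interior for all $s\in S$, and put $Q_s=N\cap\iota_s(P)$. Extension by the $\iota_s$ gives equivalences
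\begin{equation}\label{eq:compact}
\text{base component of }E\Bigl(\bigcup_{s\in R}Q_s\Bigr)\ \xrightarrow{\ \simeq\ }\ \Lk(R),
\end{equation}
natural in $R\subset S$. Indeed, any compact family of links comes from a larger concentric disc, and enlarging the disc only adds a collar to the pair $(N,\bigcup Q_s)$.

\subsection{Structure maps}
\begin{proposition}\label{prop:structure}
The spaces $\Lk(S)$ form a homotopy $\FIs$-space in which $\phi_s$ forgets the component labelled $s$.
\end{proposition}
\begin{proof}
Given a partial injection $f\colon S\to T$, let $W=\R^k\setminus\bigcup_{t\in T\setminus\im f}c_t(D)$. Call an orientation-preserving embedding $g\colon\R^k\to W$ \emph{adapted} to $f$ if $gc_s=c_{f(s)}$ for all $s\in\dom f$. Such a $g$ defines a pointed map $f_*\colon\Lk(S)\to\Lk(T)$ by
\[
(f_*x)_t=\begin{cases}(\id\times g)\circ x_s&\text{if }t=f(s),\\ \iota_t&\text{if }t\notin\im f.\end{cases}
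\]
The adapted embeddings form a fiber of the restriction map
\[
\Emb^+(\R^k,W)\to\Emb(D\times\dom f,W)\simeq\Conf(\dom f,W)\times V_{\dim D}(\R^k)^{\dom f},
\]
which is a fibration by isotopy extension \cite{Palais}. The manifold $W$ is homeomorphic to the complement of a finite set in $\R^k$. The total space is connected because $W$ is, and the base is simply connected because $k\geq3$ and $\dim D\leq k-2$. Hence the fiber is non-empty and connected, and $f_*$ is well defined up to pointed homotopy.

If $g$ and $g'$ are adapted to composable morphisms $f$ and $f'$, then $g'g$ is adapted to $f'f$, and with this choice $(f'f)_*=f'_*f_*$. Finally, $g=\id$ is adapted to the identities and to the morphisms $\phi_s$.
\end{proof}

The relabelling and insertion maps of \cite{Buryak} are given by particular adapted embeddings, so this is the same $\FIs$-structure.

\subsection{Representation stability}
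\begin{lemma}\label{lem:estimate}
Let $|T|=r\geq1$. If $\pi_n\tfib\Lk_T$ is non-trivial, then
\[
n\geq1\qquad\text{and}\qquad n\geq r(d-m-2)-(d-3).
\]
\end{lemma}
\begin{proof}
The total fiber is connected by Proposition~\ref{prop:structure} and Lemma~\ref{lem:split}, which gives the first inequality. For $r=1$ the second reads $n\geq1-m$ and follows from the first. For $r\geq2$ it follows from Theorem~\ref{thm:GK}(1) and \eqref{eq:compact}. Here passing to base components does not change $\pi_n$ of the total fiber for $n\geq1$, because total fibers commute with taking loop spaces.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ml} and~\ref{thm:sl}]
We check the hypothesis of Proposition~\ref{prop:cube} for $\Lk_S$. The space $\Lk(\emptyset)$ is a point. Suppose that $|T|=r\geq1$ and that $\pi_n\tfib\Lk_T$ is non-trivial. By Lemma~\ref{lem:estimate},
\[
r(d-m-2)\leq n+(d-3)\leq n(d-2).
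\]
So the hypothesis holds with $\lambda=\frac{d-m-2}{d-2}$.

When $d\geq2m+2$ it also holds with $\lambda=\frac{d-2m-1}{2}$. For $r\geq2$, Lemma~\ref{lem:estimate} gives
\[
n\geq r(d-m-2)-\frac r2(d-3)=r\,\frac{d-2m-1}{2}.
\]
For $r=1$ the total fiber is $\Lk(T)$, and $n\geq d-2m-1$ by general position. Indeed, an $n$-sphere of embeddings of $P$ bounds an $(n+1)$-disc of smooth maps to $\R^d$, and a generic such disc consists of embeddings if $n+1+2m<d$.

For either value of $\lambda$, Lemma~\ref{lem:split} and Proposition~\ref{prop:cube} now give
\[
H^n(\Lk(S))\Big/\sum_{s\in S}\im\phi_s^*\ \cong\ \HH^n(\Lk_S)=0\qquad\text{for }|S|>n/\lambda.
\]
Thus $H^*(\Lk)$ has slope $\leq1/\lambda$. Each $H^n(\Lk(S))$ is a finitely generated $\K$-module by \eqref{eq:compact}, Lemma~\ref{lem:finite} and the universal coefficient theorem. Hence $H^*(\Lk)$ is of finite type.
\end{proof}

\begin{corollary}\label{cor:homotopy}
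For $n\geq2$, the integral $\FIs$-modules $\pi_n\ML$ and $\pi_n\SL$ are finitely generated in arity $\leq\frac{n+d-3}{d-m-2}$. For string links this also holds when $n=1$.
\end{corollary}
\begin{proof}
The groups are finitely generated by Lemma~\ref{lem:finite}, and $\pi_1\SL(S)$ is abelian because concatenation makes $\SL(S)$ an $H$-space. The endomorphisms $\psi_s\phi_s$ of $\pi_n\Lk(S)$ commute, so $\prod_{s\in S}(1-\psi_s\phi_s)$ takes values in $\bigcap_s\ker\phi_s$. If $|S|>\frac{n+d-3}{d-m-2}$, this intersection is zero by Lemmas~\ref{lem:split} and~\ref{lem:estimate}. Expanding the product then writes every element as a sum of elements in the images of the $\psi_s$.
\end{proof}

\end{document}
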